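\documentclass[10pt,reqno,oneside]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp uncertainty principle for stochastic heat equations]
{A Paley--Wiener theorem and the sharp Hardy uncertainty principle for stochastic heat equations}
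\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy uncertainty principle, Paley--Wiener theorem, unique continuation, stochastic heat equation}
\subjclass[2020]{35B60, 35K05, 60H15}

\begin{abstract}
For the heat equation with a bounded potential and a bounded multiplicative noise, we prove that almost surely the initial datum is supported in a compact convex set $K$ if and only if $e^{\operatorname{dist}(x,K)^2/4t}u(t)$ is square integrable at one positive time $t$. In particular, Hardy's uncertainty principle holds at the deterministic threshold, endpoint included. No smallness, regularity or decay of the coefficients is required, and no moment of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Unique continuation theorems assert that a solution which is too small must vanish. For stochastic parabolic equations they underlie results on observability and control; see for instance \cite{LYZZ,LY}. In this paper smallness is measured by the decay in space at a single positive time, and the equation is
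\begin{equation}
  \label{eq:main}
  \begin{cases}
  du = (\Delta u + Vu)\, dt + \sum_{k\ge1} G_k u\, dW_k(t), \quad (t,x)\in (0,T]\times \R^n,\\
  u(0) = u_0.
  \end{cases}
\end{equation}

The question goes back to Hardy's theorem \cite{Hardy} that a nonzero function and its Fourier transform cannot both have too fast a Gaussian decay. For the free heat equation, the $L^2$ form of this theorem reads
\begin{equation}
  \label{eq:hardy}
  u_0\in L^2(\R^n),\quad e^{|x|^2/\delta^2}u(T)\in L^2(\R^n),\quad \delta\le 2\sqrt T\quad\Longrightarrow\quad u\equiv0 .
\end{equation}
We refer to \cite{FM} for a survey and to \cite{CGM} for recent extensions to unperturbed quadratic evolutions. Escauriaza, Kenig, Ponce and Vega proved \eqref{eq:hardy} for $\partial_tu=\Delta u+Vu$ with $V$ bounded, first for $\delta<\sqrt T$ in \cite{EKPV08} and then for all $\delta\le2\sqrt T$ in \cite{EKPV16}.

The stochastic problem was taken up by Fern\'andez-Bertolin and Zhong \cite{FZ}, with $T=1$, one Wiener process and nonrandom coefficients $V$ and $G$. Their main result (Theorem 1.3 of the 2016 preprint) states that $u\equiv0$ if $\E\|u_0\|^2$ and $\E\|e^{|x|^2/\delta^2}u(1)\|^2$ are finite for some $\delta<1$. When $G$ depends on $x$, it requires that $G\in C^1_b$, that $V$, $G$ and $\nabla G$ decay at infinity, and that $\|G\|_\infty^2$ lie below a threshold which depends on $\delta$ and never exceeds $1/2$. They left the sharp rate open, and suggested that the iteration of \cite{EKPV16} might improve their result.

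We show that the sharp rate does not depend on the noise and that none of these restrictions is needed. This comes out of a more precise theorem, by which the next term in the decay of $u(t)$ determines the convex hull of the support of $u_0$.

Let $(\Omega,\cF,\{\cF_t\}_{t\ge0},\bP)$ be a filtered probability space satisfying the usual conditions and carrying independent real $\{\cF_t\}$-Wiener processes $W_k$. Our only hypothesis on the coefficients is the following.

\begin{assumption}
  \label{assump}
The functions $V,G_k:\Omega\times[0,T]\times\R^n\to\mathbb C$ are progressively measurable, and there is a constant $M$ such that $2|V|+\sum_k|G_k|^2\le M$.
\end{assumption}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^n)$, allowing $\|f\|=\infty$. The distance from $x$ to a set $K$ is $d_K(x)$, and $z^+=\max\{z,0\}$.

\begin{definition}
A solution of \eqref{eq:main} is an adapted process $u$ with paths in $C([0,T];L^2(\R^n))\cap L^2(0,T;H^1(\R^n))$ such that, for every $\psi\in C_c^\infty(\R^n)$, almost surely for all $t\in[0,T]$,
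\[
(u(t),\psi)=(u_0,\psi)+\int_0^t\big[(u,\Delta\psi)+(Vu,\psi)\big]\,dt'+\sum_k\int_0^t(G_ku,\psi)\,dW_k(t').
\]
\end{definition}

Every $\cF_0$-measurable $u_0$ with values in $L^2(\R^n)$ gives rise to a unique solution \cite{KR}. Here is our main result.

\begin{theorem}
  \label{th:main}
Let Assumption \ref{assump} hold and let $u$ be a solution of \eqref{eq:main}. There is an event of probability one on which, for every $t\in(0,T]$ and every nonempty compact convex set $K\subset\R^n$,
\[
e^{d_K^2/4t}\,u(t)\in L^2(\R^n)\quad\Longleftrightarrow\quad \supp u_0\subset K .
\]
\end{theorem}

\begin{corollary}
  \label{cor:hardy}
Under the same hypotheses, the following hold on an event of probability one.
\begin{itemize}
\item[(1)] If there is $t\in(0,T]$ such that $e^{|x|^2/4t-\e|x|}u(t)\in L^2(\R^n)$ for every $\e>0$, then $u\equiv0$ in $[0,T]\times\R^n$. In particular, \eqref{eq:hardy} holds.
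\item[(2)] If $\e>0$, $t\in(0,T]$ and $\supp u_0\subset\{|x|\le 2\e t\}$, then $e^{|x|^2/4t-\e|x|}u(t)\in L^2(\R^n)$. In particular, $e^{|x|^2/\delta^2}u(t)\in L^2(\R^n)$ for every $\delta>2\sqrt t$.
\end{itemize}
\end{corollary}

For $T=1$ the range $\delta<1$ of \cite{FZ} thus becomes $\delta\le2$, and by (2) this is optimal for every choice of $V$ and $G_k$. At the endpoint, a loss $e^{o(|x|)}$ is allowed and a loss $e^{\e|x|}$ is not. The statements are pathwise: a solution with $u_0\ne0$ a.s.\ cannot have the critical decay even with positive probability. They also contain pathwise backward uniqueness for a noise which is merely bounded; compare \cite{BR}, where the noise is $C^2$ in space and the domain is bounded.

The implication ``$\Leftarrow$'' in Theorem \ref{th:main} is the estimate of Davies and Gaffney \cite{Davies}, and the content of the theorem is the converse. For the free equation the converse is a statement about entire functions of Phragm\'en--Lindel\"of type, and we claim no novelty there. With a bounded potential, we have not found it, or the first assertion of Corollary \ref{cor:hardy}(1), in the literature even when $G_k=0$. A theorem of Paley--Wiener type of a different form is proved for Schr\"odinger equations in \cite{KPV14}. Convexity of $K$ cannot be dropped, since a sphere and the ball it bounds give equivalent weights. We do not treat unbounded $K$.

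On the way we extend to \eqref{eq:main} the optimal interior decay found in \cite[Theorem 1]{EKPV16}.

\begin{theorem}
  \label{th:decay}
Let Assumption \ref{assump} hold, let $u$ be a solution of \eqref{eq:main} and let $R>0$. Almost surely on the event $\{e^{T|x|^2/4(T^2+R^2)}u(T)\in L^2(\R^n)\}$,
\[
\sup_{0\le t\le T}\big\|e^{t|x|^2/4(t^2+R^2)}u(t)\big\|<\infty .
\]
\end{theorem}

The restrictions on $G$ in \cite{FZ} arise because It\^o's formula for the frequency function produces the term $\|\nabla(Gf)\|^2$. We never differentiate $G_k$. We use only those Gaussian weights for which the conjugated equation is governed by one fixed self-adjoint operator, and we compare the positive and negative spectral parts of the solution. This gives a pathwise form of the logarithmic convexity of Agmon and Nirenberg \cite{AN}. Splitting a solution in this way is a known deterministic device; see \cite{KPV03} and the cone condition of \cite{MS}. The self-improvement by translated weights in the proof of Theorem \ref{th:decay} is an idea of \cite{EKPV10,EKPV16}. To reach Theorem \ref{th:main}, we regard the expected logarithm of a Gaussian norm as a function of time and of the width of the Gaussian. It is almost convex along a two-parameter family of curves, and we study its blow-up at $t=0$.

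Section 2 contains the energy estimate and the conformal transformation. The logarithmic convexity is established in Section 3, and the results above are proved in Section 4. Assumption \ref{assump} is in force throughout, and $u$ denotes a solution of \eqref{eq:main}.

\section{Preliminary estimates}

We begin with the Davies--Gaffney estimate, in a form that needs no moments.

\begin{lemma}[Energy estimate]
  \label{lem:energy}
Let $\varrho:\Omega\times\R^n\to[0,\infty)$ be $\cF_0$-measurable in $\omega$ and $1$-Lipschitz in $x$. Set
\[
\varphi_j(t,x)=\frac{\min\{\varrho(x)^2,j\}}{4(t+1/j)},\qquad \cN(t)=\sup_{j\ge1}\|e^{\varphi_j(t)}u(t)\|,
\]
so that $\cN(t)=\|e^{\varrho^2/4t}u(t)\|$ for $t>0$. For every stopping time $\tau\le T$ and all $m\ge0$, $\lambda>0$,
\[
\bP\Big(\cN(\tau)\le m,\ \sup_{\tau\le t\le T}\cN(t)>\lambda\Big)\le e^{MT}\frac{m^2}{\lambda^2}.
\]
\end{lemma}

\begin{proof}
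The function $\varphi=\varphi_j$ is bounded and Lipschitz, and $\partial_t\varphi+|\nabla\varphi|^2\le0$ a.e. By It\^o's formula for the square of the norm \cite{KR}, $\|e^\varphi u\|^2$ is a continuous semimartingale with drift
\begin{multline*}
\int_{\R^n} e^{2\varphi}\Big[\Big(2\partial_t\varphi+2\re V+\sum_k|G_k|^2\Big)|u|^2-2|\nabla u|^2-4\re(\bar u\,\nabla\varphi\cdot\nabla u)\Big]dx\\
\le\int_{\R^n} e^{2\varphi}\big(2\partial_t\varphi+2|\nabla\varphi|^2+M\big)|u|^2\,dx\le M\|e^\varphi u\|^2 .
\end{multline*}
Hence $e^{-Mt}\|e^{\varphi_j}u\|^2$ is a nonnegative local supermartingale. Apply the maximal inequality after time $\tau$ on the $\cF_\tau$-measurable event $\{\cN(\tau)\le m\}$, and let $j\to\infty$, noting that $\varphi_j$ increases with $j$.
\end{proof}

\begin{remark}
If $u_0$ is nonrandom and supported in $K$, the same supermartingale gives $\E\|e^{d_K^2/4t}u(t)\|^2\le e^{Mt}\|u_0\|^2$. So the threshold in Corollary \ref{cor:hardy} is also optimal under the mean-square hypothesis of \cite{FZ}.
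\end{remark}

The next lemma is the classical lens form of the Appell transformation (see \cite{Niederer} for the Schr\"odinger case). We do not change the time variable, so the Wiener processes are unaffected.

\begin{lemma}[Conformal transformation]
  \label{lem:conformal}
Let $I=[t_1,t_2]\subset[0,T]$ and $x_0\in\R^n$, and let $q$ be a real polynomial of degree at most two which is positive on $I$. Set $a=q'/8q$ and
\[
w(t,y)=q(t)^{n/4}e^{a(t)q(t)|y|^2}u\big(t,x_0+\sqrt{q(t)}\,y\big).
\]
Then $\|w(t)\|=\|e^{a(t)|x-x_0|^2}u(t)\|$, and for $\psi\in C_c^\infty(\R^n)$ we have on $I$
\begin{equation}
  \label{eq:w}
d(w,\psi)=\big[q^{-1}(w,L\psi)+(\wt Vw,\psi)\big]dt+\sum_k(\wt G_kw,\psi)\,dW_k .
\end{equation}
Here $\wt V$ and $\wt G_k$ are $V$ and $G_k$ evaluated at $(t,x_0+\sqrt{q(t)}\,y)$, and
\[
L=\Delta+\frac{2qq''-(q')^2}{16}\,|y|^2
\]
is independent of $t$ and essentially self-adjoint on $C_c^\infty(\R^n)$.
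\end{lemma}

\begin{proof}
The identity for the norm is a change of variables, and $2qq''-(q')^2$ is constant because $q'''=0$. Essential self-adjointness of $\Delta+c|y|^2$, for every real $c$, is a case of the Faris--Lavine theorem \cite[Theorem X.38]{RS}.

Put $\phi=a|x-x_0|^2$, $f=q^{-n/4}\psi\big((x-x_0)/\sqrt q\big)$ and $\psi_t=e^\phi f$, so that $(w(t),\psi)=(u(t),\psi_t)$. Since $\partial_tf=-2naf-4a(x-x_0)\cdot\nabla f=-f\Delta\phi-2\nabla\phi\cdot\nabla f$, we get
\[
(\partial_t+\Delta)\psi_t=e^\phi\big[\Delta f+(a'+4a^2)|x-x_0|^2f\big]=q^{-1}(L\psi)_t ,
\]
where we used $a'+4a^2=(2qq''-(q')^2)/16q^2$. The function $\psi_t(x)$ is smooth and compactly supported in $I\times\R^n$, so \eqref{eq:w} follows from the product rule for $(u(t),\psi_t)$.
\end{proof}

\section{Logarithmic convexity}

In this section $I$, $x_0$, $q$ and $a$ are as in Lemma \ref{lem:conformal}, and they are nonrandom. We write
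\begin{gather*}
s(t)=\int_{t_1}^t\frac{dt'}{q(t')},\qquad \theta(t)=\frac{s(t)}{s(t_2)},\\
h(t)=\log\|e^{a(t)|x-x_0|^2}u(t)\|\in[-\infty,\infty],\qquad \Omega_I=\Big\{\sup_Ih<\infty\Big\}.
\end{gather*}
Being a supremum of countably many continuous adapted processes, $e^h$ is progressively measurable and has lower semicontinuous paths. A nonrandom function $\ell$ on $I$ is called \emph{$s$-affine} if $\ell=\ell_0+\ell_1s$ with real constants $\ell_0,\ell_1$. The constants $C,c>0$ of this section depend only on $M$ and $T$. It is essential that they do not depend on $q$, $x_0$, $I$ or $\ell$.

We first prove a maximum principle which is effective on short intervals.

\begin{lemma}
  \label{lem:short}
For every $s$-affine function $\ell$,
\[
\bP\Big(\Omega_I\cap\Big\{\sup_I\,(h-\ell)^+>1+\max_{i=1,2}\,(h-\ell)^+(t_i)\Big\}\Big)\le Ce^{-c/|I|}.
\]
\end{lemma}

\begin{proof}
Let $w$ be as in Lemma \ref{lem:conformal}. Then $e^{-\ell}w$ satisfies \eqref{eq:w} with $L-\ell_1$ in place of $L$. We use nothing about $L$ except its essential self-adjointness, so we may assume $\ell=0$. We denote the closure of $L$ by $L$ again.

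It suffices to prove the bound with $\Omega_I$ replaced by $\{\sup_I\|w\|\le m\}$, uniformly in $m$. Replace $w$ by $0$ on $\{\|w(t_1)\|>m\}\in\cF_{t_1}$, and stop all processes at $\tau=\inf\{t\in I:\|w(t)\|>m\}\wedge t_2$. This changes nothing on the event under consideration. By lower semicontinuity, $\|w(t)\|\le m$ for $t\le\tau$. Therefore \eqref{eq:w} extends, by approximation in the graph norm, to every $\psi$ in the domain of $L$.

Let $\Pi_+=\mathbf 1_{[0,\infty)}(L)$, $\Pi_-=\mathbf 1_{(-\infty,0)}(L)$ and $\Pi^j_\pm=\mathbf 1_{[-j,j]}(L)\Pi_\pm$. For $\Pi=\Pi^j_\pm$ the operator $L\Pi$ is bounded. Thus $\Pi w$ is an It\^o process in $L^2(\R^n)$, and
\[
d\|\Pi w\|^2=\frac2q(L\Pi w,w)\,dt+\Big[2\re(\Pi w,\wt Vw)+\sum_k\|\Pi\wt G_kw\|^2\Big]dt+2\sum_k\re(\Pi w,\wt G_kw)\,dW_k .
\]
Integrate and let $j\to\infty$. The left side converges for every $t$. The integrals of the last two terms converge uniformly in $t$, almost surely along a subsequence. The first integrand, multiplied by $\pm1$, is nonnegative and increases with $j$; by monotone convergence its limit is integrable. Consequently
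\[
X=1+\|\Pi_+w\|^2,\qquad Y=1+\|\Pi_-w\|^2
\]
are continuous semimartingales, with
\[
dX=dA_++B_+\,dt+d\cM_+,\qquad dY=-dA_-+B_-\,dt+d\cM_- .
\]
Here $A_\pm$ are continuous and nondecreasing, $\cM_\pm$ are continuous martingales, and
\begin{equation}
  \label{eq:char}
|B_\pm|\le2M(X+Y),\qquad d\langle\cM_\pm\rangle\le4M(X+Y)^2\,dt .
\end{equation}

Let $\zeta=\log(X/Y)$. By It\^o's formula, $d\log X=dA_+/X+d\eta_+$ and $d\log Y=-dA_-/Y+d\eta_-$, where
\[
d\eta_+=\frac{B_+\,dt+d\cM_+}{X}-\frac{d\langle\cM_+\rangle}{2X^2},\qquad d\eta_-=\frac{B_-\,dt+d\cM_-}{Y}-\frac{d\langle\cM_-\rangle}{2Y^2}.
\]
Define
\[
\xi_+(t)=\int_{t_1}^t\mathbf 1_{\{\zeta\ge-2\}}\,d\eta_+,\qquad \xi_-(t)=\int_{t_1}^t\mathbf 1_{\{\zeta\le2\}}\,d\eta_- .
\]
We have $X+Y\le9X$ if $\zeta\ge-2$, and $X+Y\le9Y$ if $\zeta\le2$. By \eqref{eq:char}, the drift of $\xi_\pm$ and the density of its quadratic variation are bounded by $C$. The exponential martingale inequality then shows that, outside an event of probability at most $Ce^{-c/|I|}$,
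\begin{equation}
  \label{eq:good}
\sup_I|\xi_+|\le\tfrac14,\qquad \sup_I|\xi_-|\le\tfrac14 .
\end{equation}
(If $|I|$ is not small, this holds trivially for large $C$.)

Now fix a path for which $\sup_I\|w\|\le m$ and \eqref{eq:good} holds. Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant \cite[Chapter IV, \S1]{RY}. Hence $\xi_\pm$ and $\eta_\pm$ have the same increments on any interval on which the corresponding indicator equals one. For $t'<t''$ in $I$ we obtain
\begin{align}
\zeta\ge-2\ \text{ on }[t',t'']\quad&\Longrightarrow\quad X(t')\le e^{1/2}X(t''),\label{eq:X}\\
\zeta\le2\ \text{ on }[t',t'']\quad&\Longrightarrow\quad Y(t'')\le e^{1/2}Y(t').\label{eq:Y}
\end{align}
In particular, $\zeta$ decreases by at most $1$ across an interval on which $|\zeta|\le2$. By continuity, it can pass neither from $0$ down to $-2$ nor from $2$ down to $0$.

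Let $t\in I$. If $X(t)\ge Y(t)$, then $\zeta>-2$ on $[t,t_2]$, and \eqref{eq:X} gives $X(t)\le e^{1/2}X(t_2)$. If $X(t)\le Y(t)$, then $\zeta<2$ on $[t_1,t]$, and \eqref{eq:Y} gives $Y(t)\le e^{1/2}Y(t_1)$. In both cases
\[
\|w(t)\|^2\le2\max\{X(t),Y(t)\}\le4e^{1/2}\max\{1,\|w(t_1)\|^2,\|w(t_2)\|^2\}.
\]
Since $4e^{1/2}<e^2$, the lemma follows.
\end{proof}

To pass to long intervals, we add a convex correction to the weight. The hypothesis on $q$ below keeps the size of this correction independent of $q$.

\begin{lemma}
  \label{lem:long}
Assume that $q$ is convex or monotone on $I$. For every $s$-affine function $\ell$ and every integer $N\ge1$,
\[
\bP\Big(\Omega_I\cap\Big\{h(t_1)\le\ell(t_1),\ h(t_2)\le\ell(t_2),\ \sup_I\,(h-\ell)>3N^2\Big\}\Big)\le Ce^{-cN}.
\]
\end{lemma}

\begin{proof}
Divide $I$ into $N$ intervals $I_j=[\tau_{j-1},\tau_j]$ of equal length. Put $s_j=s(\tau_j)$, $S=s_N$ and $l_j=s_j-s_{j-1}$. We claim that
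\begin{equation}
  \label{eq:unimodal}
\min\{s_j,S-s_j\}\le N\min\{l_j,l_{j+1}\},\qquad 1\le j<N .
\end{equation}
Indeed, there are no indices $i'<i<i''$ with $l_{i'}>l_i$ and $l_{i''}>l_i$. Otherwise $1/q$ would exceed $l_i/|I_i|$ at a point of $I_{i'}$ and at a point of $I_{i''}$. By the hypothesis on $q$ it would do so on all of $I_i$, which is absurd. So for each $i$, either $s_i\le Nl_i$ or $S-s_{i-1}\le Nl_i$. Taking $i=j$ and $i=j+1$ gives \eqref{eq:unimodal}.

Define
\[
\Psi=-\sum_{j=1}^{N-1}\frac{2}{\min\{l_j,l_{j+1}\}}\cdot\frac{\min\{s,s_j\}\,(S-\max\{s,s_j\})}{S}.
\]
As a function of $s$, $\Psi$ is convex and piecewise affine, it vanishes at $0$ and $S$, and its slope jumps by $2/\min\{l_j,l_{j+1}\}$ at $s_j$. By \eqref{eq:unimodal}, $-2N^2\le\Psi\le0$. Let $\Psi_j$ be the $s$-affine function that agrees with $\Psi$ on $I_j$. Then $\Psi_j\le\Psi$ on $I$, and $\Psi_j\le\Psi-2$ at $\tau_{j-2}$ and at $\tau_{j+1}$, whenever these points are defined.

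Let $J_j$ be the union of $I_j$ and its neighbors, so that $|J_j|\le3T/N$. Apply Lemma \ref{lem:short} on $J_j$ to $\ell-\Psi_j$, for $j=1,\dots,N$. The union of the exceptional events has probability at most $CNe^{-cN}$, which is bounded by $Ce^{-cN}$ after a change of constants.

Take a path in $\Omega_I$ outside these events with $h(t_i)\le\ell(t_i)$, $i=1,2$, and let $h^*=\sup_I(h-\ell+\Psi)^+<\infty$. At an endpoint of $J_j$, the function $h-\ell+\Psi_j$ is at most $0$ if that endpoint is $t_1$ or $t_2$, and at most $h^*-2$ otherwise. Since $\Psi=\Psi_j$ on $I_j$, we obtain $h^*\le1+(h^*-2)^+$, which forces $h^*\le1$. Hence $h-\ell\le1+2N^2\le3N^2$.
\end{proof}

We can now allow random values at the endpoints.

\begin{lemma}[Logarithmic convexity]
  \label{lem:convex}
Assume that $q$ is convex or monotone on $I$. There is a random variable $Z\ge0$ with $\E Z\le C$ such that, on $\Omega_I$ and for all $t\in I$,
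\[
h^+(t)\le(1-\theta(t))\,h^+(t_1)+\theta(t)\,h^+(t_2)+\sqrt{h^+(t_1)+h^+(t_2)}+Z .
\]
\end{lemma}

\begin{proof}
For integers $i,j\ge0$, let $Z_{ij}=\sup_I\big(h-(1-\theta)i-\theta j\big)^+$ on $\Omega_I\cap\{h(t_1)\le i,\ h(t_2)\le j\}$, and $Z_{ij}=0$ elsewhere. Lemma \ref{lem:long} gives $\bP(Z_{ij}>z)\le Ce^{-c\sqrt z}$ for $z\ge0$. Thus $Z=3+\sum_{i,j}(Z_{ij}-\sqrt{i+j})^+$ satisfies
\[
\E Z\le3+C\sum_{i,j\ge0}\int_{\sqrt{i+j}}^\infty e^{-c\sqrt z}\,dz\le C .
\]
The inequality follows on choosing $i=\lceil h^+(t_1)\rceil$ and $j=\lceil h^+(t_2)\rceil$.
\end{proof}

\section{Proof of main result}

The lemmas of Section 3 apply on the event where the weighted norm is bounded on the whole interval, whereas our hypothesis concerns only the final time. Theorem \ref{th:decay} closes this gap, so we prove it first. We shall use that for real numbers $\alpha>a$ and $y\in\R^n$,
\begin{equation}
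  \label{eq:legendre}
\max_{x\in\R^n}\big(a|x-y|^2-\alpha|x|^2\big)=\frac{a\alpha}{\alpha-a}\,|y|^2,\qquad\text{attained at }x=-\frac{a}{\alpha-a}\,y .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:decay}]
For $\mu>-T^{-2}$, the polynomial $q=1+\mu t^2$ is positive and monotone on $[0,T]$. It gives the weight
\[
a_\mu(t)=\frac{\mu t}{4(1+\mu t^2)},\qquad\text{with}\quad \frac1{4a_\mu(t)}=t+\frac1{\mu t}\quad\text{if }\mu t\ne0,
\]
which increases with $\mu$. Let $\mu_*=R^{-2}$ and $E=\{\|e^{a_{\mu_*}(T)|x|^2}u(T)\|<\infty\}$. Call $\mu\in[0,\mu_*]$ \emph{admissible} if, a.s.\ on $E$,
\[
\sup_{\e\le t\le T}\|e^{a_\mu(t)|x|^2}u(t)\|<\infty\qquad\text{for every }\e\in(0,T).
\]
Clearly $0$ is admissible. Let $\nu$ be the supremum of the admissible numbers. The theorem follows from the next two steps.

\smallskip
\emph{Step 1. Almost surely on $E$, $\sup_{[0,T]}\|e^{a_\nu|x|^2}u\|<\infty$.}
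We may assume $\nu>0$. Choose $\mu_j>0$ strictly increasing to $\nu$, and $\e_j\in(0,T)$ tending to $0$ with $\e_jT\le1/\mu_j-1/\mu_{j+1}$. The formula for $1/4a_\mu$ shows that $a_{\mu_j}(t-\e_j)\le a_{\mu_{j+1}}(t)$ on $[\e_j,T]$, and $\mu_{j+1}$ is admissible. So we can apply Lemma \ref{lem:convex} on $[\e_j,T]$ with $q=1+\mu_j(t-\e_j)^2$ and $x_0=0$. Almost surely on $E$,
\[
\log^+\|e^{a_{\mu_j}(t-\e_j)|x|^2}u(t)\|\le B+\sqrt B+Z_j,\qquad \e_j\le t\le T,
\]
where $\E Z_j\le C$ and $B=\log^+\sup_{[0,T]}\|u\|+\log^+\|e^{a_{\mu_*}(T)|x|^2}u(T)\|$. By Fatou's lemma in $x$, we get $\log^+\|e^{a_\nu(t)|x|^2}u(t)\|\le B+\sqrt B+\liminf_jZ_j$ for all $t$. By Fatou's lemma in $\omega$, the right side is finite a.s.\ on $E$.

\smallskip
\emph{Step 2. $\nu=\mu_*$.}
Suppose that $\nu<\mu_*$. Take $\mu\in(0,\nu)$ if $\nu>0$, and $\mu=-1/(2T^2)$ if $\nu=0$. Let $a=a_\mu$, and let $s$ and $\theta$ correspond to $q=1+\mu t^2$ on $[0,T]$. For each $y\in\R^n$,
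\begin{equation}
  \label{eq:apriori}
\sup_{0\le t\le T}\|e^{a(t)|x-y|^2}u(t)\|<\infty\qquad\text{a.s.\ on }E .
\end{equation}
This is trivial if $\mu<0$. If $\mu>0$ it follows from Step 1, because \eqref{eq:legendre} gives $a(t)|x-y|^2\le a_\nu(t)|x|^2+t|y|^2/4(\mu^{-1}-\nu^{-1})$. At the final time, \eqref{eq:legendre} gives
\[
a(T)|x-y|^2\le a_{\mu_*}(T)|x|^2+\beta|y|^2,\qquad \beta=\frac{T}{4(\mu^{-1}-\mu_*^{-1})}.
\]

For integers $m\ge0$ and $y\in\Z^n$, apply Lemma \ref{lem:long} with $x_0=y$, $\ell=m+\theta\beta|y|^2$ and $N=\lceil\sqrt{1+|y|}\,\rceil$. The endpoint conditions hold on the event where $\|u_0\|$ and $\|e^{a_{\mu_*}(T)|x|^2}u(T)\|$ are at most $e^m$, and these events exhaust $E$. For fixed $m$ the exceptional probabilities are summable in $y$. We use the Borel--Cantelli lemma, and \eqref{eq:apriori} for the finitely many exceptional $y$. It follows that a.s.\ on $E$ there is $C_\omega<\infty$ such that
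\begin{equation}
  \label{eq:shift}
\log\|e^{a(t)|x-y|^2}u(t)\|\le\theta(t)\beta|y|^2+C_\omega(1+|y|),\qquad t\in[0,T],\ y\in\Z^n .
\end{equation}

For $t\in(0,T]$, a direct computation gives
\[
\frac1{4a(t)}-\frac1{4\theta(t)\beta}=t+\frac{b(t)}t,\qquad b(t)=\frac1{\mu_*}+(1-\kappa(t))\Big(\frac1\mu-\frac1{\mu_*}\Big),\qquad \kappa(t)=\frac{t\,s(T)}{T\,s(t)} .
\]
Since $s(t)/t$ is monotone, $\kappa(t)$ lies between $1$ and $\kappa_\mu=s(T)/T$. Moreover $0<\kappa_\mu<1$ if $\mu>0$, and $\kappa_\mu>1$ if $\mu<0$. In both cases
\[
\frac1{\mu_*}\le b(t)\le b_\mu:=\frac1{\mu_*}+(1-\kappa_\mu)\Big(\frac1\mu-\frac1{\mu_*}\Big).
\]
In particular $1/a>1/(\theta\beta)$. As $a$ and $\theta\beta$ both have the sign of $\mu$, this means $\theta\beta>a$. By \eqref{eq:legendre}, for every $z\in\R^n$,
\[
\max_{y\in\R^n}\big(a(t)|z-y|^2-\theta(t)\beta|y|^2\big)=\frac{|z|^2}{4(t+b(t)/t)}\ge a_{1/b_\mu}(t)|z|^2 ,
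\]
and for $t\in[\e,T]$ the maximizer has norm at most $C_\e|z|$. Let $Q_z$ be the unit cube centered at $z\in\Z^n$. Using \eqref{eq:shift} with a lattice point $y$ nearest to the maximizer, we obtain
\[
\log\|u(t)\|_{L^2(Q_z)}\le-a_{1/b_\mu}(t)|z|^2+C_{\omega,\e}(1+|z|),\qquad \e\le t\le T .
\]
Summing over $z$, we see that every number in $[0,1/b_\mu)$ is admissible. Hence $\nu\ge1/b_\mu>0$, which excludes $\nu=0$. If $\nu>0$, letting $\mu\uparrow\nu$ gives
\[
\frac1\nu\le\frac1{\mu_*}+(1-\kappa_\nu)\Big(\frac1\nu-\frac1{\mu_*}\Big)<\frac1\nu ,
\]
again a contradiction.
\end{proof}

We are now in a position to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Lemma \ref{lem:energy} with $\tau=0$, taking $\varrho=d_{\supp u_0}$ if $u_0\ne0$ and $\varrho=0$ otherwise. Then $\cN(0)=\|u_0\|$. So almost surely $\sup_{[0,T]}\cN<\infty$, and $u\equiv0$ on $\{u_0=0\}$. Since $d_K\le\varrho$ whenever $\emptyset\ne\supp u_0\subset K$, this proves ``$\Leftarrow$'' for all $t$ and $K$ at once.

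For the converse, it is enough to show that for each fixed closed ball $B$,
\begin{equation}
  \label{eq:ball}
\supp u_0\subset B\quad\text{a.s.\ on }\{e^{d_B^2/4T}u(T)\in L^2(\R^n)\}.
\end{equation}
To see this, take $\varrho=d_B$ and $\tau=\inf\{t\in[\e,T]:\cN(t)\le m\}\wedge T$ in Lemma \ref{lem:energy}. If the set in braces is nonempty, then $\cN(\tau)\le m$ by lower semicontinuity. Letting $\e$ and $m$ run through countable sets, we find that almost surely, finiteness of $\cN(t)$ for some $t\in(0,T]$ implies finiteness of $\cN(T)$. Finally, a compact convex set $K$ is the intersection of the closed balls $B\supset K$ with rational center and radius, and $d_B\le d_K$ for these balls.

By translation we may assume $B=\{|x|\le r\}$. Let $\rho=\sup\{|x|:x\in\supp u_0\}\in[0,\infty]$, with $\rho=0$ if $u_0=0$. If \eqref{eq:ball} fails, there are $m\ge0$ and an event $E$ with $\bP(E)>0$ on which
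\[
\rho>r,\qquad \sup_{[0,T]}\|u\|\le e^m,\qquad \|e^{d_B^2/4T}u(T)\|\le e^m .
\]
From now on, constants may also depend on $r$, $m$ and $\bP(E)$. For $0\le t\le T$ and $0<p\le\infty$, define
\[
\Phi(t,p)=\E\Big[\log^+\big\|e^{|x|^2/4(t+p)}u(t)\big\|\ \Big|\ E\Big].
\]
Since $|x|^2/(T+p)\le d_B(x)^2/T+r^2/p$, we have
\begin{equation}
  \label{eq:bdry}
\Phi(0,\infty)\le m,\qquad \Phi(T,p)\le m+\frac{r^2}{4p}.
\end{equation}
The same inequality shows that on $E$ the hypothesis of Theorem \ref{th:decay} holds for every $R>0$.

For $b,R\ge0$, not both zero, consider the curve
\[
\Gamma_{b,R}:\quad p=b+\frac{R^2}{t+b},\qquad\text{with parameter}\quad s=\int\frac{dt}{(t+b)^2+R^2}.
\]
Along it, $1/4(t+p)=q'/8q$ for the convex polynomial $q=(t+b)^2+R^2$. Take an arc of $\Gamma_{b,R}$ over $[t_1,t_2]\subset[0,T]$, where $t_1>0$ or $b=0$. On this arc $1/4(t+p)\le t/4(t^2+R_0^2)$ for some $R_0>0$. By Theorem \ref{th:decay}, Lemma \ref{lem:convex} applies a.s.\ on $E$. Taking conditional expectations and using Jensen's inequality, we get
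\begin{equation}
  \label{eq:Phi}
\Phi\le(1-\theta)\Phi_1+\theta\Phi_2+\sqrt{\Phi_1+\Phi_2}+C
\end{equation}
along the arc. Here $\Phi_1,\Phi_2$ are the values at its endpoints, $\theta$ is $s$ normalized to run from $0$ to $1$, and $C$ does not depend on the arc. In particular,
\begin{equation}
  \label{eq:Phi2}
\Phi\le2(\Phi_1+\Phi_2)+C .
\end{equation}
We shall derive a contradiction in three steps.

\smallskip
\emph{Step 1. The function $g(R)=\Phi(R,R)$ satisfies $g(R)\le C/R$ for $0<R\le T$.}
The curve $\Gamma_{0,R}=\{tp=R^2\}$ joins $(0,\infty)$ to $(T,R^2/T)$ through $(R,R)$. Thus \eqref{eq:bdry} and \eqref{eq:Phi2} give the preliminary bound $g(R)\le C/R^2$. On the arc of $\Gamma_{0,R}$ over $[0,R]$ we have $\theta=\frac4\pi\arctan(t/R)$, so \eqref{eq:Phi} and the preliminary bound yield
\begin{equation}
  \label{eq:transfer}
\Phi(t,R^2/t)\le\frac{4t}{\pi R}\,g(R)+\frac CR,\qquad 0<t\le R\le T .
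\end{equation}

Now let $\eta=1/16$ and $\lambda^2=(1+\eta^2)/2\in(1/2,1)$. The curve $\Gamma_{\eta R,\,R\sqrt{1-\eta^2}}$ also passes through $(R,R)$. At $t=T$ it has $p\ge\eta R$. At $t=\eta R$ it has $p=\lambda^2R/\eta$, so it meets $\Gamma_{0,\lambda R}$ there. We apply \eqref{eq:Phi2} to its arc over $[\eta R,T]$, and then \eqref{eq:bdry} and \eqref{eq:transfer}:
\[
g(R)\le2\,\Phi\Big(\eta R,\frac{\lambda^2R}{\eta}\Big)+\frac CR\le\frac{8\eta}{\pi\lambda}\,g(\lambda R)+\frac CR\le\frac14\,g(\lambda R)+\frac CR .
\]
Iterating $j$ times and using the preliminary bound once more,
\[
g(R)\le\frac{C}{(4\lambda^2)^jR^2}+\frac CR\sum_{i\ge0}(4\lambda)^{-i}.
\]
Since $4\lambda^2>2$, the claim follows as $j\to\infty$.

\smallskip
\emph{Step 2. Blow-up at $t=0$.}
For $t,p>0$, let
\[
\overline\Phi(t,p)=\limsup_{\e\downarrow0}\ \e\,\Phi(\e t,\e p).
\]
This function is homogeneous of degree $-1$, so we may write
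\[
\overline\Phi(t,p)=\frac{H(t/p)}{t+p},\qquad H:(0,\infty)\to[0,\infty].
\]
Step 1 says that $H(1)<\infty$. For $p'>p$, H\"older's inequality gives $\Phi(t,p')\le\frac{t+p}{t+p'}\Phi(t,p)+m$. Hence $H$ is nondecreasing.

Let $0<z_1<z$ with $H(z_1)<\infty$. Apply \eqref{eq:Phi} on $\Gamma_{\e,0}=\{p=\e\}$ over $[\e z_1,T]$, at the time $\e z$. Here $s=-1/(t+\e)$, so $\theta\to(z-z_1)/(1+z)$ as $\e\to0$. The square root in \eqref{eq:Phi} is $O(\e^{-1/2})$. Multiplying by $\e$ and using \eqref{eq:bdry}, we obtain
\begin{equation}
  \label{eq:slope}
H(z)\le H(z_1)+\frac{r^2}4(z-z_1).
\end{equation}
Therefore $H$ is finite everywhere, and \eqref{eq:slope} holds for all $0<z_1<z$.

Dilation by $\e$ maps $\Gamma_{b,R}$ to $\Gamma_{\e b,\e R}$ and preserves $\theta$. The last two terms of \eqref{eq:Phi} disappear in the limit, so
\begin{equation}
  \label{eq:exact}
\overline\Phi\text{ is a convex function of $s$ on }\Gamma_{b,R}\cap\{t>0\},\text{ for all }b,R .
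\end{equation}
On $\Gamma_{1,0}$ this says that $H(z)/(1+z)$ is convex in $1/(1+z)$, which is to say that $H$ is convex. Being convex, nonnegative and nondecreasing, and satisfying \eqref{eq:slope}, it has an expansion
\begin{equation}
  \label{eq:expansion}
H(z)=H_0+H_1z+o(z)\quad\text{as }z\downarrow0,\qquad 0\le H_1\le\frac{r^2}4 .
\end{equation}

To bound $H_0$ from below, fix a path in $E$ and $0<\rho'<\rho$. By continuity of $u$ in $L^2(\R^n)$, the norm $\|u(t)\|_{L^2(|x|>\rho')}$ stays bounded away from zero for small $t$. Letting $\rho'\uparrow\rho$, we deduce that
\[
\liminf_{\e\downarrow0}\ \e\log^+\big\|e^{|x|^2/4\e(t+p)}u(\e t)\big\|\ge\frac{\rho^2}{4(t+p)} .
\]
By Fatou's lemma $H\ge\frac14\E[\rho^2\,|\,E]$, and so
\begin{equation}
  \label{eq:H0}
H_0>\frac{r^2}4 .
\end{equation}

\smallskip
\emph{Step 3. $H_1\ge H_0$.}
We test \eqref{eq:exact} on curves that stay close to the axis $t=0$. For small $\e>0$, parametrize $\Gamma_{\e,\sqrt\e}$ by
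\[
t=\e(\sigma-1),\qquad p=\e+\frac1\sigma,\qquad \sigma>1 .
\]
Then $ds=d\sigma/(1+\e\sigma^2)$. With a suitable additive constant in $s$, we have for fixed $\sigma$ and $\e\to0$
\[
s=\sigma-\frac{\e\sigma^3}3+O(\e^2),\qquad \frac1{t+p}=\sigma-\e\sigma^3+O(\e^2),\qquad \frac tp=\e\sigma(\sigma-1)+O(\e^2).
\]
By \eqref{eq:expansion},
\[
\lim_{\e\downarrow0}\frac{\overline\Phi-H_0s}{\e}=f(\sigma):=H_1(\sigma^3-\sigma^2)-\frac23H_0\sigma^3 .
\]
For each $\e$ the quotient on the left is convex in $s$, and $s\to\sigma$. Passing to the limit in the three-point inequality shows that $f$ is convex on $(1,\infty)$. Hence $0\le f''(1)=4(H_1-H_0)$.

\smallskip
Together with \eqref{eq:expansion} and \eqref{eq:H0}, this gives $r^2/4<H_0\le H_1\le r^2/4$, which is impossible. Thus \eqref{eq:ball} holds, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
For $K=\{|x|\le2\e t\}$, the functions $d_K^2/4t$ and $|x|^2/4t-\e|x|$ differ by a bounded function. So (2) follows from Theorem \ref{th:main}. In the situation of (1), the theorem gives $\supp u_0\subset\{|x|\le2\e t\}$ for every $\e>0$. Hence $u_0=0$, and $u\equiv0$ by Lemma \ref{lem:energy} with $\varrho=0$, $\tau=0$ and $m=0$.
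\end{proof}

\begin{remark}
Let $u$ and $v$ solve $du=(\Delta u+F(t,x,u))\,dt+\Sigma(t,x,u)\,dW$, with $F$ and $\Sigma$ Lipschitz in the last variable, uniformly in the others. Then $u-v$ solves \eqref{eq:main} with bounded random coefficients, namely the difference quotients of $F$ and $\Sigma$. So all the results apply to $u-v$, provided its paths lie in $C([0,T];L^2(\R^n))\cap L^2(0,T;H^1(\R^n))$.
\end{remark}

\end{document}
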